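\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uz}{\underline{z}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Maintheorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of the Gauss--Seidel root finders]
{The Gauss--Seidel Weierstrass root finder is not generally convergent,
and its Ehrlich--Aberth analogue fails for almost every polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Weierstrass and Ehrlich--Aberth methods approximate all roots of a
  polynomial at once. Their Jacobi versions, with parallel updates, are known
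  not to be generally convergent. We settle the corresponding problem for the
  Gauss--Seidel versions, in which each new approximation is used as soon as
  it has been computed.

  We show that the Gauss--Seidel Weierstrass method has attracting cycles of
  period~$8$ for an open set of polynomials of every degree $d \ge 14$.
  For the Gauss--Seidel Ehrlich--Aberth method much more is true: for
  \emph{every} polynomial of degree $d \ge 3$ with simple roots, an open set of
  starting vectors converges to cycles of period~$4$. In the second result the
  bound on the degree is sharp.

  Both proofs describe a family of cycles algebraically and determine which
  characteristic polynomials occur for their multiplier matrices. The answer
  is given by linear equations, so that no computer algebra is needed.
\end{abstract}

\maketitle

\section{Introduction}

Iterative root finders for polynomials are well understood close to the
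roots, and much less so away from them. This is especially true of the
methods that improve $d$ approximations to the $d$ roots together, and thus
define dynamical systems on~$\C^d$. The best known of these are the Weierstrass
(or Durand--Kerner) method and the Ehrlich--Aberth method~\cite{Eh,Ab}.
Experience suggests that both converge from practically any starting vector.

To make this precise, call a method \emph{convergent} for a polynomial~$p$ if
the orbits of an open dense set of starting vectors tend to a vector of all
roots of~$p$. In the spirit of McMullen~\cite{McM}, call it \emph{generally
convergent} in degree~$d$ if it is convergent for an open dense set of
polynomials of that degree.

Each of the two methods has a \emph{Jacobi version}, which updates all
coordinates in parallel, and a \emph{Gauss--Seidel version}, which updates them
one after the other and always uses the latest values. For the Jacobi versions
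general convergence has been disproved. Reinke, Schleicher and
Stoll~\cite{RSS} used computer algebra to find attracting $4$-cycles of the
Weierstrass method for open sets of polynomials of all degrees $d \ge 3$.
Recently Grabbel, Srkalovic and Schleicher~\cite{GSS} did the same for the
Ehrlich--Aberth method and $d \ge 7$, by a numerical search whose outcome they
certified with interval arithmetic.

The Gauss--Seidel versions are different dynamical systems, and these examples
say nothing about them. They matter in practice: sequential updating speeds up
local convergence~\cite{AH}, and it is the default in the package
MPSolve~\cite{BR}. Reinke~\cite{Re} constructed diverging orbits for the
Gauss--Seidel Weierstrass method. They lie on stable curves of saddles, so they
do not affect general convergence, and he lists the existence of attracting
cycles as an open problem. Our first result solves this problem for the
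Weierstrass method.

\begin{Maintheorem}[Gauss--Seidel Weierstrass is not generally convergent]
  \label{MT1}
  For every $d \ge 14$ there is a non-empty open set of polynomials of
  degree~$d$ for which the Gauss--Seidel Weierstrass method has an attracting
  cycle of period~$8$. In particular, the method is not generally convergent in
  any of these degrees.
\end{Maintheorem}

We do not know what happens for $3 \le d \le 13$.

Like the theorems of \cite{RSS} and~\cite{GSS}, Theorem~\ref{MT1} concerns
carefully chosen polynomials. It leaves room for the hope that a typical
polynomial is unaffected. Our second result shows that for the Gauss--Seidel
Ehrlich--Aberth method this hope is in vain.

\begin{Maintheorem}[Gauss--Seidel Ehrlich--Aberth fails for every polynomial
  with simple roots] \label{MT2}
  Let $p$ be a polynomial of degree~$d$ with simple roots.
  \begin{enumerate}[\upshape(1)]
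    \item The Gauss--Seidel Ehrlich--Aberth method is convergent for~$p$ if
          and only if $d \le 2$.
    \item If $d \ge 3$, then for any three roots of~$p$ there is a non-empty open
          set of starting vectors whose orbits are defined forever and converge
          to cycles of period~$4$ in which none of these three roots occurs.
  \end{enumerate}
\end{Maintheorem}

Newton's method, by contrast, is convergent for many polynomials of each degree,
such as $Z^d - 1$. The obstruction in Theorem~\ref{MT2} also differs from the
one in \cite{RSS,GSS}. The cycles are not isolated, so none of them is
attracting by itself. They form a curve, and a piece of this curve attracts an
open set. A concrete example is given in Remark~\ref{R:example}. We stress that
our statements are about the iterations in exact arithmetic, and not about
software that surrounds them with further safeguards.

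We owe the strategy of both proofs to~\cite{RSS}. One regards the cycles of a
given type as an algebraic variety, maps it to the space of characteristic
polynomials of multiplier matrices, and asks whether the image contains a
polynomial with all roots in the unit disk. Higher degrees are then reached by
placing additional coordinates at additional roots. In~\cite{RSS} the image is
computed by elimination, which is feasible only for very small degrees and
periods. What we add are families for which it can be found by hand. For
Theorem~\ref{MT1} we take a saddle cycle for $Z^2 - 1$ and put a tiny cluster of
further roots next to one of its points. In the limit, the image is dense in an
affine subspace of codimension~$3$, however many roots the cluster contains.
This leaves a problem of the kind known in control theory as pole placement.
For Theorem~\ref{MT2} the cycles come from a pencil of quartics whose Wronskian
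is a square, and the image is a line.

\subsection*{Structure of this paper}

Section~\ref{Sec:methods} introduces the two methods and treats quadratic
polynomials. In Section~\ref{Sec:cluster} we compute the limit of the
Weierstrass dynamics as the cluster shrinks. Section~\ref{Sec:algebra} describes
the fixed points of the limit map and proves Theorem~\ref{MT1}.
Section~\ref{Sec:cubic}, which depends only on Section~\ref{Sec:methods}, contains
the proof of Theorem~\ref{MT2}.

\subsection*{Notation and conventions}

Polynomials have complex coefficients, and a root finder applied to~$p$ is by
definition the one for the monic multiple of~$p$. We write
$\uz = (z_1, \dots, z_d)$ for vectors, $F^{\circ n}$ for iterates and $DF$ for
Jacobi matrices. The \emph{multipliers} of a cycle are the eigenvalues of the
derivative of its first return map. We call a cycle \emph{attracting} if they
all lie in the open unit disk, and a polynomial \emph{stable} if all its roots
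do. An attracting cycle attracts a neighborhood of itself, and it persists under
small holomorphic perturbations of the map.

\section{The Gauss--Seidel methods and their properties} \label{Sec:methods}

Let $p$ be monic of degree~$d$. The Weierstrass update and the Ehrlich--Aberth
update of the $k$-th coordinate of~$\uz$ replace $z_k$ by
\begin{equation} \label{Eq:updates}
  z_k - \frac{p(z_k)}{\prod_{j \ne k} (z_k - z_j)}
  \qquad\text{and}\qquad
  z_k - \frac{p(z_k)}{p'(z_k) - p(z_k) \sum_{j \ne k} (z_k - z_j)^{-1}} \,,
\end{equation}
respectively. A \emph{sweep} updates $z_1, \dots, z_d$ in this order, each time
with the current values of the other coordinates. We denote the Weierstrass
sweep by~$W_p$ and the Ehrlich--Aberth sweep by~$A_p$. These maps are defined and
holomorphic wherever no denominator vanishes.

As in~\cite{Re}, it is convenient to list all approximations in the order in
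which they appear. This gives a sequence~$(x_n)$ such that the vector after $m$
sweeps is $(x_{md}, \dots, x_{md+d-1})$. For the Ehrlich--Aberth method, as long as
$p(x_n) \ne 0$, the sequence is governed by
\begin{equation} \label{Eq:EArec}
  \sum_{j=1}^d \frac{1}{x_n - x_{n+j}} = \frac{p'(x_n)}{p(x_n)}
     = \sum_{p(\alpha) = 0} \frac{1}{x_n - \alpha} \,.
\end{equation}

\subsection{Changing the polynomial}

The first lemma is due to Reinke~\cite{Re}.

\begin{Lemma}[M\"obius invariance] \label{L:Moebius}
  Let $T$ be a M\"obius transformation that maps the roots of~$p$ to those of a
  polynomial~$Tp$ of the same degree. Then $A_{Tp} = T \circ A_p \circ T^{-1}$ as
  rational maps, where $T$ acts on each coordinate.
\end{Lemma}

\begin{proof}
  We have
  \[ \frac{T'(x)}{T(x) - T(y)} = \frac{1}{x - y} + \frac{T''(x)}{2T'(x)} \,. \]
  Both sums in~\eqref{Eq:EArec} have $d$ terms, so $T$ preserves their equality.
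\end{proof}

The next lemma is the Gauss--Seidel form of the lifting lemmas in \cite{RSS}
and~\cite{GSS}.

\begin{Lemma}[Adding a root] \label{L:lift}
  Let $G$ stand for $W$ or~$A$, and suppose that $\uz' = G_p(\uz)$ is defined. Let
  $\beta \in \C$ be different from the roots of~$p$ and from the entries of $\uz$
  and~$\uz'$, and put $\tilde p = (Z - \beta) p$. Then
  \[ G_{\tilde p}(\uz, \beta) = (\uz', \beta) \qquad\text{and}\qquad
     DG_{\tilde p}(\uz, \beta) = \begin{pmatrix} DG_p(\uz) & * \\ 0 & \lambda \end{pmatrix} ,
  \]
  where $\lambda = 1 - p(\beta)/\prod_j (\beta - z'_j)$ for $G = W$, and
  $\lambda = 0$ for $G = A$.
\end{Lemma}

\begin{proof}
  If the last coordinate equals~$\beta$, its contribution to each of the first
  $d$ updates cancels against that of the new root. If it equals $\beta + e$, the
  last update replaces $e$ by
  $e\bigl(1 - p(\beta + e)/\prod_j(\beta + e - z'_j)\bigr)$ in the case $G = W$, and
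  by $O(e^2)$ in the case $G = A$.
\end{proof}

Starting from degree~$1$, where $A_p$ is constant, we see in particular that a
vector of simple roots is an attracting fixed point of~$A_p$.

\subsection{Quadratic polynomials}

In degree~$2$ both methods become monomial.

\begin{Lemma}[The methods in degree~$2$] \label{L:deg2}
  Let $p = Z^2 - 1$ and put $u_n = (x_n - 1)/(x_n + 1)$.
  \begin{enumerate}[\upshape(1)]
    \item For the Weierstrass method, $u_{n+2} = u_n/u_{n+1}$.
    \item For the Ehrlich--Aberth method, $u_{n+2} = u_n^2/u_{n+1}$. This method is
          convergent for every quadratic polynomial with simple roots.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  For the Weierstrass method we have $x_{n+2} = g(x_n, x_{n+1})$ with
  \[ g(x, y) = x - \frac{x^2 - 1}{x - y} \,, \qquad
     g(x, y) \mp 1 = \frac{(1 \mp x)(1 \pm y)}{x - y} \,. \]
  This gives~(1).

  In the coordinate~$u$ the roots are $0$ and~$\infty$. The identity in the proof
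  of Lemma~\ref{L:Moebius} turns \eqref{Eq:EArec} into
  $(u_n - u_{n+1})^{-1} + (u_n - u_{n+2})^{-1} = u_n^{-1}$, which is the formula
  in~(2). So $q_n = u_{n+1}/u_n$ satisfies $q_{n+1} = q_n^{-2}$, and $u_n^3 q_n$ is
  constant. Each $u_n$ is a non-constant monomial in $u_0$ and~$u_1$. Hence for
  almost all starting vectors we have $|q_0| \ne 1$ and
  $u_n \notin \{0, 1, \infty\}$ for all~$n$. Such an orbit is defined forever, and
  one of the sequences $(u_{2n})$, $(u_{2n+1})$ tends to~$0$ while the other tends
  to~$\infty$. The basins of the two root vectors are open, and we have shown that
  their union is dense. All other quadratic polynomials with simple roots are
  affine images of~$p$.
\end{proof}

\section{The Weierstrass method near a cluster of roots} \label{Sec:cluster}

\subsection{A saddle cycle of period~$8$}

Consider the $16$-periodic sequence given by
\[ (k_0, \dots, k_{15}) = (3, 5, 19, 7, 12, 16, 17, 20, 18, 2, 16, 7, 9, 19, 11, 8) \,. \]
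It satisfies $k_{n+2} \equiv k_n - k_{n+1} \pmod{21}$. In this section we put
\[ u_n = e^{2\pi i k_n/21} \,, \qquad x_n = \frac{1 + u_n}{1 - u_n} \,, \qquad
   v_n = \frac{x_n^2 - 1}{2} \ne 0 \,. \]
All $x_n$ are finite, consecutive ones are distinct, and the value~$x_0$ occurs
only once per period. By Lemma~\ref{L:deg2}, the vectors $(x_{2m-1}, x_{2m})$ form
a cycle of period~$8$ for~$W_{Z^2-1}$. Since $v_n$ is the derivative of~$x$ with
respect to~$\log u$ at~$x_n$, the same lemma gives
\begin{equation} \label{Eq:lin}
  g(x_n + \eps v_n \xi,\; x_{n+1} + \eps v_{n+1} \eta)
     = x_{n+2} + \eps v_{n+2} (\xi - \eta) + O(\eps^2) \,.
\end{equation}
Sixteen steps of the linear map $(\xi, \eta) \mapsto (\eta, \xi - \eta)$ have the
matrix
\begin{equation} \label{Eq:abc}
  \begin{pmatrix} a & -b \\ -b & c \end{pmatrix} , \qquad
  a = 610, \quad b = 987, \quad c = 1597, \quad ac - b^2 = 1 \,.
\end{equation}

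Suppose we add a root~$y$ and a coordinate close to it. By Lemma~\ref{L:lift}, the
error in this coordinate is multiplied in successive sweeps by the factors
\[ h_m(y) = 1 - \frac{y^2 - 1}{(y - x_{2m-1})(y - x_{2m})}
          = \frac{g(y, x_{2m-1}) - x_{2m}}{y - x_{2m}} \,. \]
At $y = x_0$ the function $h_0$ has a pole and $h_1$ has a zero. So for a root
near~$x_0$, one sweep amplifies the error and the next one shrinks it again. The
net effect is the following.

\begin{Lemma}[The transverse multiplier] \label{L:M}
  With $s_k = \sin(\pi k/21)$, we have
  \[ M := \lim_{y \to x_0} \prod_{m=0}^7 h_m(y)
        = -\frac{s_3^8}{s_1 s_2 s_4^3 s_5^2 s_8} = -0.371382\ldots \,. \]
\end{Lemma}

\begin{proof}
  Put $U = (y - 1)/(y + 1)$. Then $y^2 - 1 = 4U/(1 - U)^2$ and
  $y - x_n = 2(U - u_n)/\bigl((1 - U)(1 - u_n)\bigr)$. Using
  $u_{2m-1} u_{2m} = u_{2m-2}$, we find
  \[ h_m(y) = \frac{(U - 1)(U - u_{2m-2})}{(U - u_{2m-1})(U - u_{2m})} \,. \]
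  The factors with even index cancel in the product. Hence
  \[ M = \prod_{n = 1, 3, \dots, 15} \frac{u_0 - 1}{u_0 - u_n}
       = \prod_{n = 1, 3, \dots, 15} e^{-\pi i k_n/21} \frac{s_3}{s_{3 - k_n}} \,. \]
  The $k_n$ that occur are $5, 7, 16, 20, 2, 7, 19, 8$. Their sum is $4 \cdot 21$
  and seven of them exceed~$3$, which gives the formula. The numerical value
  follows from
  \begin{align*}
    s_1 &\approx 0.14904227, & s_2 &\approx 0.29475517, & s_3 &\approx 0.43388374, \\
    s_4 &\approx 0.56332006, & s_5 &\approx 0.68017274, & s_8 &\approx 0.93087375.
    \qedhere
  \end{align*}
\end{proof}

By~\eqref{Eq:lin} we have $h_1'(x_0) = v_2/\bigl(v_0 (x_0 - x_2)\bigr)$, and the
residue of $h_0$ at~$x_0$ is $-2v_0/(x_0 - x_{-1})$. So we can also write
\begin{equation} \label{Eq:M}
  M = \frac{2 v_2}{(x_0 - x_{-1})(x_2 - x_0)} \prod_{m=2}^7 h_m(x_0) \,.
\end{equation}

\subsection{The limit map}

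Fix $K \ge 1$ and distinct numbers $\alpha_1, \dots, \alpha_K$. For small
$\eps \ne 0$ let
\[ p_\eps(Z) = (Z^2 - 1) \prod_{j=1}^K (Z - \beta_j) \,, \qquad
   \beta_j = x_0 + \eps v_0 \alpha_j \,. \]
We introduce rescaled coordinates $(\xi, \eta, \rho) \in \C \times \C \times \C^K$,
with $\xi \notin \{\alpha_1, \dots, \alpha_K\}$, by setting
$\Phi_\eps(\xi, \eta, \rho) = (y_1, \dots, y_K, X_{-1}, X_0)$, where
\begin{gather*}
  X_{-1} = x_{-1} + \eps v_{-1} (\xi + \eta) \,, \qquad X_0 = x_0 + \eps v_0 \xi \,, \\
  y_j = \beta_j + \eps^3 \kappa \, \frac{x_0 - x_{-1}}{2} \, \rho_j (\xi - \alpha_j) \,,
  \qquad \kappa = \frac{v_0 v_2}{x_2 - x_0} \,.
\end{gather*}
The limit dynamics is expressed through the rational functions
\[ f_j(Z) = Z + \sum_{l > j} \frac{\rho_l}{Z - \alpha_l} \qquad (0 \le j \le K) \,. \]
Define $L(\xi, \eta, \rho) = (\xi', \eta', \rho')$ by
\begin{equation} \label{Eq:L}
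  \xi' = a f_0(\xi) - b \eta \,, \qquad \eta' = -b f_0(\xi) + c \eta \,, \qquad
  \rho'_j = M \rho_j \, \frac{f_0(\xi) - f_j(\alpha_j)}{\xi' - \alpha_j} \,,
\end{equation}
on the open set~$\Omega$ where $\xi$ and $\xi'$ are different from all~$\alpha_j$.

\begin{Proposition}[Rescaling limit] \label{P:limit}
  As $\eps \to 0$, we have
  \[ \Phi_\eps^{-1} \circ W_{p_\eps}^{\circ 8} \circ \Phi_\eps = L + O(\eps) \]
  uniformly on compact subsets of~$\Omega$.
\end{Proposition}

\begin{proof}
  Let $X_{-1}, X_0, X_1, \dots$ be the successive values of the last two
  coordinates. We write $y_j$ for the current value of the $j$-th coordinate and
  $e_j = y_j - \beta_j$ for its current error. Sweep number $m + 1$ first performs,
  for $j = 1, \dots, K$, the updates
  \begin{equation} \label{Eq:e}
    e_j \longleftarrow \frac{e_j}{y_j - X_{2m}}
      \Bigl(y_j - \frac{y_j^2 - 1}{y_j - X_{2m-1}}
             \prod_{l \ne j} \Bigl(1 + \frac{e_l}{y_j - y_l}\Bigr) - X_{2m}\Bigr) \,.
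  \end{equation}
  It then computes, for $n = 2m - 1$ and $n = 2m$,
  \begin{equation} \label{Eq:X}
    X_{n+2} = X_n - \frac{X_n^2 - 1}{X_n - X_{n+1}}
                \prod_{l} \Bigl(1 + \frac{e_l}{X_n - y_l}\Bigr) \,.
  \end{equation}
  Both formulas are exact rewritings of~\eqref{Eq:updates}.

  \emph{The first sweep.}
  Initially $e_j = O(\eps^3)$ and
  $y_j - X_0 = \eps v_0 (\alpha_j - \xi) + O(\eps^3)$. As long as all errors are
  $O(\eps^2)$, the product in~\eqref{Eq:e} is $1 + O(\eps)$, and so the large
  bracket is $-2v_0/(x_0 - x_{-1}) + O(\eps)$. By induction on~$j$, the new errors
  are
  \begin{equation} \label{Eq:e1}
    e_j = \eps^2 \kappa \rho_j + O(\eps^3) \,.
  \end{equation}
  For $n = -1$ the product in~\eqref{Eq:X} is $1 + O(\eps^2)$, so
  $X_1 = x_1 + \eps v_1 \eta + O(\eps^2)$ by~\eqref{Eq:lin}.

  Now let $Z = x_0 + \eps v_0 \zeta + O(\eps^2)$, where $\zeta \ne \alpha_l$ for
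  $l > j$, and suppose that \eqref{Eq:e1} holds for the indices $l > j$. Then
  \[ \prod_{l > j} \Bigl(1 + \frac{e_l}{Z - y_l}\Bigr)
      = 1 + \frac{\eps \kappa}{v_0} \sum_{l > j} \frac{\rho_l}{\zeta - \alpha_l}
          + O(\eps^2) \,. \]
  We also have $(Z^2 - 1)/(Z - X_1) = x_0 - x_2 + O(\eps)$. With~\eqref{Eq:lin} and
  the definition of~$\kappa$, this yields
  \begin{equation} \label{Eq:key}
    Z - \frac{Z^2 - 1}{Z - X_1} \prod_{l > j} \Bigl(1 + \frac{e_l}{Z - y_l}\Bigr)
      = x_2 + \eps v_2 \bigl(f_j(\zeta) - \eta\bigr) + O(\eps^2) \,.
  \end{equation}
  Taking $j = 0$ and $Z = X_0$, we obtain
  $X_2 = x_2 + \eps v_2 (f_0(\xi) - \eta) + O(\eps^2)$.

  \emph{The second sweep.}
  Suppose that $e_1, \dots, e_{j-1}$ have been updated and are now $O(\eps^3)$. They
  contribute a factor $1 + O(\eps^2)$ to the product in~\eqref{Eq:e}. So we can
  apply \eqref{Eq:key} with $Z = y_j$ and $\zeta = \alpha_j$, and the large bracket
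  in~\eqref{Eq:e} equals $\eps v_2 (f_j(\alpha_j) - f_0(\xi)) + O(\eps^2)$. By
  induction, the new errors are
  \[ e_j = \eps^3 \, \frac{\kappa v_2}{x_2 - x_0} \, \rho_j
             \bigl(f_0(\xi) - f_j(\alpha_j)\bigr) + O(\eps^4) \,. \]

  \emph{The remaining updates.}
  The points $x_1, \dots, x_{15}$ differ from~$x_0$. Hence for $2 \le m \le 7$,
  sweep number $m + 1$ multiplies each~$e_j$ by $h_m(x_0) + O(\eps)$, and the
  product in~\eqref{Eq:X} is $1 + O(\eps^3)$ for $1 \le n \le 14$. Therefore
  $X_n = x_n + \eps v_n \xi_n + O(\eps^2)$ for $1 \le n \le 16$, where $(\xi_n)$ is
  the solution of $\xi_{n+2} = \xi_n - \xi_{n+1}$ with $\xi_0 = f_0(\xi)$ and
  $\xi_1 = \eta$. By~\eqref{Eq:abc} we have $\xi_{16} = \xi'$ and $\xi_{17} = \eta'$,
  so $\xi_{15} = \xi' + \eta'$. By~\eqref{Eq:M}, the final errors are
  \[ e_j = \eps^3 \kappa \, \frac{x_0 - x_{-1}}{2} \, M \rho_j
             \bigl(f_0(\xi) - f_j(\alpha_j)\bigr) + O(\eps^4) \,. \]
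  Applying $\Phi_\eps^{-1}$ gives the claim.
\end{proof}

\section{Algebraic description of fixed points} \label{Sec:algebra}

It remains to choose $K$ and the~$\alpha_j$ so that $L$ has an attracting fixed
point.

\subsection{A rational family of fixed points}

We use the positions $\gamma_j = \alpha_j - \xi$ of the roots relative to the
fixed point as parameters. Let $\Gamma_K \subset \C^K$ be the irreducible variety
of vectors~$\gamma$ with distinct non-zero entries, and put
$\theta = 1 - 1/M \ne 0$.

\begin{Lemma}[Fixed points of the limit map] \label{L:fixed}
  For $\gamma \in \Gamma_K$, the linear system
  \begin{equation} \label{Eq:fixed}
    \sum_{l=1}^K \frac{\rho_l}{\gamma_l} + \sum_{l > j} \frac{\rho_l}{\gamma_j - \gamma_l}
       + \theta \gamma_j = 0 \qquad (1 \le j \le K)
  \end{equation}
  has a unique solution~$\rho$, and $\rho$ is a regular function of~$\gamma$. There
  are $\xi, \eta \in \C$ such that $(\xi, \eta, \rho)$ is a fixed point of the map~$L$
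  with parameters $\alpha_j = \xi + \gamma_j$.
\end{Lemma}

\begin{proof}
  Subtracting the last equation from the others gives a triangular system for
  $\rho_K, \dots, \rho_2$. The last equation then determines~$\rho_1$. Put
  \[ \xi = \frac{a - 1}{a + c - 2} \sum_l \frac{\rho_l}{\gamma_l} \,, \qquad
     \eta = -\frac{b}{a - 1} \, \xi \,. \]
  Then $f_0(\xi) = \xi - \sum_l \rho_l/\gamma_l = -\frac{c-1}{a-1} \xi$, and
  $ac - b^2 = 1$ gives $\xi' = \xi$ and $\eta' = \eta$. Moreover, \eqref{Eq:fixed}
  says that $f_0(\xi) - f_j(\alpha_j) = -\gamma_j/M$, so $\rho' = \rho$.
\end{proof}

To describe the multipliers, we associate to~$\gamma$ the column vector
$w = (\rho_j/\gamma_j)_j$, the row vector $\ell = (1/\gamma_j)_j$, and the strictly
upper triangular matrix~$N$ with entries
\[ N_{jl} = \frac{M \rho_j}{\gamma_j (\gamma_j - \gamma_l)} \qquad (j < l) \,. \]
Let $E_\gamma$ be the characteristic polynomial of $H = I + N + M w \ell$. Since
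$w\ell$ has rank at most one,
\begin{equation} \label{Eq:E}
  E_\gamma(\lambda) = (\lambda - 1)^K \bigl(1 - M T(\lambda)\bigr) \,, \qquad
  T(\lambda) = \ell \bigl((\lambda - 1) I - N\bigr)^{-1} w
             = \sum_{k=1}^K \frac{\ell N^{k-1} w}{(\lambda - 1)^k} \,.
\end{equation}
Two real numbers will play a special role:
\[ \lambda_1 = \frac{1 - Mc}{a - M} \approx 0.97334 \qquad\text{and}\qquad
   \lambda_2 = 2 - M \approx 2.37138 \,. \]
Equations~\eqref{Eq:fixed} imply $\rho \ne 0$ and
$H\rho = (1 - M\theta) \rho = \lambda_2 \rho$. So $E_\gamma$ belongs to the affine
space
\[ \CE_K = \{E : \text{$E$ is monic of degree~$K$ and $E(\lambda_2) = 0$}\} \,. \]
Let $\Sigma(E)$ denote the sum of the roots of a polynomial~$E$. For $E \in \CE_K$
we define a number~$\delta$ and a monic polynomial $\chi = \chi_E$ of degree
$K + 2$ by
\begin{align}
  \Sigma(E) &= K + M(1 - \delta) \,, \label{Eq:delta} \\
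  M \chi(\lambda) &= (a\lambda - 1)(\lambda - M\delta)(\lambda - 1)^K
                      - (a - M) \lambda (\lambda - \lambda_1) E(\lambda) \,. \label{Eq:chi}
\end{align}

\begin{Lemma}[The multipliers] \label{L:charpoly}
  At the fixed point associated to~$\gamma$, the characteristic polynomial of~$DL$
  is~$\chi_{E_\gamma}$.
\end{Lemma}

\begin{proof}
  The trace of~$H$ shows that $\delta = 1 - \ell w$ for $E = E_\gamma$. We denote
  first-order variations by dots and abbreviate $f = f_0(\xi)$.
  Differentiating~\eqref{Eq:L} at the fixed point gives
  \begin{align*}
    \dot f &= \delta \dot\xi - \ell \dot\rho \,, &
    \dot\xi' &= a \dot f - b \dot\eta \,, \\
    \dot\rho' &= (I + N) \dot\rho + w (\dot\xi' - M \dot f) \,, &
    \dot\eta' &= -b \dot f + c \dot\eta \,.
  \end{align*}
  In $\lambda I - DL$, subtract $w$ times the $\xi$-row from the $\rho$-rows, and
  adjoin $\dot f$ as a further variable together with its defining equation.
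  Neither operation changes the determinant. Ordering the variables as
  $(\dot\xi, \dot\eta, \dot f, \dot\rho)$ and taking a Schur complement, we get
  \[ \det \begin{pmatrix}
             \lambda & b & -a & 0 \\ 0 & \lambda - c & b & 0 \\
             -\delta & 0 & 1 & \ell \\ -\lambda w & 0 & Mw & (\lambda - 1) I - N
          \end{pmatrix}
     = (\lambda - 1)^K \det \begin{pmatrix}
             \lambda & b & -a \\ 0 & \lambda - c & b \\ \lambda T - \delta & 0 & 1 - MT
          \end{pmatrix} .
  \]
  The last determinant is
  $\lambda (\lambda - c)(1 - MT) + (a\lambda - 1)(\lambda T - \delta)$. Multiplied
  by~$M$, it becomes
  \[ (a\lambda - 1)(\lambda - M\delta)
       - \lambda \bigl(a\lambda - 1 - M(\lambda - c)\bigr)(1 - MT) \,. \]
  As $a\lambda - 1 - M(\lambda - c) = (a - M)(\lambda - \lambda_1)$, the claim
  follows from~\eqref{Eq:E}.
\end{proof}

\subsection{The image of the multiplier map}

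We now show that $E_\gamma(\lambda_2) = 0$ is the only relation satisfied by the
polynomials~$E_\gamma$.

\begin{Proposition}[Density of the image] \label{P:dense}
  The map $\Gamma_K \to \CE_K$, $\gamma \mapsto E_\gamma$, has dense image in the
  Euclidean topology.
\end{Proposition}

\begin{proof}
  The image is constructible, so it suffices to prove Zariski density. We show
  this by induction on~$K$, together with the statement that no~$\rho_j$ vanishes
  identically. For $K = 1$ the space $\CE_1$ is a point and
  $\rho_1 = -\theta \gamma_1^2$.

  Assume both statements for~$K$. For $\gamma$ in a dense Zariski open subset
  of~$\Gamma_K$, all $\rho_j$ are non-zero and $\ell w \ne \theta$. Indeed,
  $\ell w = -\theta$ if $K = 1$, and for $K \ge 2$ the function
  $\Sigma(E_\gamma) = K + M \ell w$ is non-constant by the induction hypothesis.
  For such a~$\gamma$ consider
  \[ R(Z) = \sum_{l=1}^K \frac{\rho_l}{\gamma_l}
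             + \sum_{l=1}^K \frac{\rho_l}{Z - \gamma_l} + \theta Z \,. \]
  We extend $\gamma$ by a new \emph{first} entry~$\gamma_0$. Comparing the
  systems~\eqref{Eq:fixed} for $\gamma$ and for $(\gamma_0, \gamma) \in \Gamma_{K+1}$,
  we see that the solution of the latter has $\rho_0 = 0$ if and only if
  $R(\gamma_0) = 0$, and that it is then $(0, \rho)$. In particular, $\rho_0$ does
  not vanish identically on~$\Gamma_{K+1}$.

  The function~$R$ has simple poles at $\gamma_1, \dots, \gamma_K, \infty$, so it
  has $K + 1 \ge 2$ zeros. One of them is~$0$, and this zero is simple because
  $R'(0) = \theta - \ell w$. Let $\gamma_0$ be another zero. Then
  $(\gamma_0, \gamma) \in \Gamma_{K+1}$, and this point shows that
  $\rho_1, \dots, \rho_K$ do not vanish identically either. At this point the
  enlarged matrix~$H$ has first row $(1, 0, \dots, 0)$ and the old~$H$ as its lower
  right block. So $E_{(\gamma_0, \gamma)} = (\lambda - 1) E_\gamma$.

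  Since $\lambda_2 \ne 1$, it follows that the Zariski closure~$Y$ of the image
  of~$\Gamma_{K+1}$ contains the whole hyperplane
  $\{E \in \CE_{K+1} : E(1) = 0\}$. On the other hand, at a point
  of~$\Gamma_{K+1}$ where no~$\rho_j$ vanishes, \eqref{Eq:E} gives
  \[ E(1) = -M \ell N^K w = -M \ell_0 N_{01} N_{12} \cdots N_{K-1,K} w_K \ne 0 \,. \]
  Thus the irreducible variety~$Y$ strictly contains a hyperplane, and
  $Y = \CE_{K+1}$.
\end{proof}

The polynomials~$\chi_E$ can be recognized by interpolation conditions.

\begin{Lemma}[Linear equations for the image] \label{L:interp}
  Let $\chi$ be monic of degree $K + 2$. Suppose that for some $\delta \in \C$,
  \begin{align}
    \chi(\lambda) &= (a\lambda - 1)(\lambda/M - \delta)(\lambda - 1)^K
         \qquad\text{for $\lambda \in \{0, \lambda_1, \lambda_2\}$}, \label{Eq:values} \\
    \Sigma(\chi) &= K + c - a + M + (2a - M)\delta \,. \label{Eq:trace}
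  \end{align}
  Then $\chi = \chi_E$ for some $E \in \CE_K$.
\end{Lemma}

\begin{proof}
  By~\eqref{Eq:values}, equation~\eqref{Eq:chi} defines a polynomial~$E$, and
  $E \in \CE_K$. Comparing the coefficients of~$\lambda^{K+1}$ in~\eqref{Eq:chi}
  gives
  \[ M \Sigma(\chi) = 1 + aM\delta + aK - (a - M)\bigl(\lambda_1 + \Sigma(E)\bigr) \,. \]
  Since $(a - M)\lambda_1 = 1 - Mc$, this makes \eqref{Eq:trace} equivalent
  to~\eqref{Eq:delta}.
\end{proof}

\subsection{A stable polynomial}

The product of the roots of~$\chi$ is~$\delta$, and for a stable~$\chi$ of moderate
degree, \eqref{Eq:trace} forces $\delta \approx -0.82$. So all roots must be close
to the unit circle. The cycle in Section~\ref{Sec:cluster} was selected to have
$\lambda_1$ just inside this circle, where a root of~$\chi$ can take care of the
condition at~$\lambda_1$.

\begin{Proposition}[Twelve roots suffice] \label{P:stable}
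  There is an $E \in \CE_{12}$ such that $\chi_E$ is stable.
\end{Proposition}

\begin{proof}
  We solve \eqref{Eq:values} and~\eqref{Eq:trace} with $K = 12$ and
  \[ \chi(\lambda) = B_r(\lambda) \bigl((\lambda - \lambda_1) q(\lambda) + \mu\bigr) \,, \quad
     B_r(\lambda) = (\lambda + r)^3 (\lambda + ir)^8 \,, \quad
     q(\lambda) = \lambda^2 - \sigma \lambda + \tau \,. \]
  For fixed~$r$ these are four linear equations in $\mu, \tau, \sigma, \delta$.
  We first take $r = 1$. The conditions at $\lambda_1$, $0$ and~$\lambda_2$ read
  \begin{align*}
    \mu &= (a\lambda_1 - 1)(\lambda_1/M - \delta)(\lambda_1 - 1)^{12}/B_1(\lambda_1) \,, \\
    \tau &= (\mu - \delta)/\lambda_1 \,, \\
    \lambda_2 \sigma &= \lambda_2^2 + \tau - C (\delta - \lambda_2/M)
                          + \mu/(\lambda_2 - \lambda_1) \,,
  \end{align*}
  where
  \[ C = -\frac{(a\lambda_2 - 1)(\lambda_2 - 1)^{12}}{(\lambda_2 - \lambda_1) B_1(\lambda_2)}
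       \approx \frac{1445.54 \cdot 44.249}{1.39804 \, (73654 + 3756 i)}
       \approx 0.6196 - 0.0316 i \,. \]
  They express $\mu$, $\tau$ and~$\sigma$ as affine functions of~$\delta$. The
  remaining condition~\eqref{Eq:trace} is
  \begin{equation} \label{Eq:deltafix}
    \delta = \frac{\sigma + \lambda_1 - M - 1002 - 8i}{1220 - M} \,.
  \end{equation}

  Let $\delta$ vary in the closed disk of radius~$10^{-3}$ around
  $\delta_0 = -0.819 - 0.0065 i$. Since $|\lambda_1 - 1|^{12} < 2 \cdot 10^{-19}$ and
  $|B_1(\lambda_1)| > 1$, we have $|\mu| < 10^{-15}$. With
  $\lambda_2^2 \approx 5.6235$ and $\lambda_2/M \approx -6.3853$, the values
  at~$\delta_0$ are
  \[ \tau \approx 0.8414 + 0.0067 i \,, \qquad \sigma \approx 1.2720 + 0.0787 i \,. \]
  The derivatives of $\tau$ and~$\sigma$ with respect to~$\delta$ have absolute
  values below $1.03$ and~$0.7$. So throughout the disk,
  \begin{equation} \label{Eq:bounds}
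    |\tau - (0.841 + 0.007 i)| < 0.002 \,, \qquad |\sigma - (1.272 + 0.079 i)| < 0.002 \,.
  \end{equation}
  The right hand side of~\eqref{Eq:deltafix} is then within~$10^{-4}$ of
  $-0.81892 - 0.00649 i$. It is thus an affine map of the disk into its interior.
  Hence the linear system has a unique solution, and this solution satisfies
  \eqref{Eq:bounds} and $|\mu| < 10^{-15}$.

  Next we apply the Schur--Cohn argument to~$q$. From~\eqref{Eq:bounds} we get
  $1 - |\tau|^2 > 0.28$. Also $\sigma - \tau\bar\sigma$ is within~$0.01$ of
  $0.202 + 0.137 i$, so its absolute value is less than~$0.26$. Let
  $q^*(\lambda) = \bar\tau \lambda^2 - \bar\sigma \lambda + 1$. The polynomial
  \[ q - \tau q^* = \lambda \bigl((1 - |\tau|^2) \lambda - (\sigma - \tau\bar\sigma)\bigr) \]
  is stable and has absolute value greater than~$0.02$ on the unit circle, where
  $|q^*| = |q|$. So $|q| > 0.01$ on the circle, and $q$ is stable by Rouch\'e's
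  theorem. It follows that $|(\lambda - \lambda_1) q| > 10^{-4} > |\mu|$ on the
  circle, and so the cubic $(\lambda - \lambda_1) q + \mu$ is stable too.

  Finally, take $r < 1$ close to~$1$. The linear system stays non-singular, and its
  solution depends continuously on~$r$. So the cubic factor stays stable, and now
  $B_r$ is stable as well. Lemma~\ref{L:interp} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{MT1}}

Stability of~$\chi_E$ is an open condition on~$E$. By Propositions~\ref{P:dense}
and~\ref{P:stable}, there is $\gamma \in \Gamma_{12}$ for which $\chi_{E_\gamma}$ is
stable. By Lemmas \ref{L:fixed} and~\ref{L:charpoly}, the corresponding map~$L$ has
an attracting fixed point in~$\Omega$. By Proposition~\ref{P:limit}, the map
$W_{p_\eps}^{\circ 8}$ has an attracting fixed point for all small $\eps \ne 0$.
Its period under~$W_{p_\eps}$ is exactly~$8$, since the last coordinate is close
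to~$x_0$ only once in eight sweeps. The degree of~$p_\eps$ is~$14$.

To raise the degree by one, add a root~$\beta$ as in Lemma~\ref{L:lift}. The lifted
cycle has the old multipliers and one more. The latter is a product of eight
factors of the form $1 - p(\beta)/\prod_j (\beta - z_j)$, each of which tends
to~$0$ as $\beta \to \infty$. So there are attracting $8$-cycles in all degrees
$d \ge 14$. They persist under perturbation of the polynomial, and their basins
are open sets on which the method does not converge. \qed

\section{Ehrlich--Aberth cycles for cubic polynomials} \label{Sec:cubic}

By Lemma~\ref{L:Moebius}, all cubic polynomials with simple roots have the same
Ehrlich--Aberth dynamics. So we are free to normalize the cycle rather than the
polynomial. Let $\omega = e^{2\pi i/3}$. From now on,
\[ (x_0, x_1, x_2, x_3) = (0, \omega, 1, \omega^2) \,, \qquad x_{n+4} = x_n \,, \qquad
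   p_t(Z) = 2Z^3 + 3tZ^2 + 1 \,. \]
We assume $t^3 \ne -1$. Then $p_t$ has simple roots, and none of them is among
the~$x_n$.

\subsection{A curve of $4$-cycles}

The next lemma rests on the link between Wronskians and equations of
type~\eqref{Eq:EArec}, which goes back to Heine and Stieltjes. That the solutions
of such equations can come in pencils is known from the work of Scherbak and
Varchenko on the Bethe ansatz~\cite{SV}.

\begin{Lemma}[Cycles from a pencil] \label{L:pencil}
  Let $Q = Z^4 - Z$ and $R = 4Z^3 + 6tZ^2 + 3t^2 Z - 1$. For small $s \in \C$, let
  $x_n(s)$ be the zero of $Q_s = Q - sR$ near~$x_n$. Then the $4$-periodic sequence
  $(x_n(s))$ solves~\eqref{Eq:EArec} for~$p_t$. Moreover $x_n'(0) = r_n^2 \ne 0$,
  where
  \[ r_0 = -1 \,, \qquad r_m = 1 + t x_m^2 \quad (m = 1, 2, 3) \,. \]
\end{Lemma}

\begin{proof}
  Expanding shows that $RQ' - R'Q = p_t^2$. Hence
  \[ R Q_s' - R' Q_s = p_t^2 \qquad\text{and}\qquad R Q_s'' - R'' Q_s = 2 p_t p_t' \,. \]
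  At a zero~$x$ of~$Q_s$ we conclude that $Q_s''(x)/(2Q_s'(x)) = p_t'(x)/p_t(x)$.
  The left hand side is the sum of $1/(x - x')$ over the other three zeros~$x'$, so
  this is~\eqref{Eq:EArec}. Finally,
  $x_n'(0) = R(x_n)/Q'(x_n) = \bigl(p_t(x_n)/Q'(x_n)\bigr)^2 = r_n^2$.
\end{proof}

A sweep shifts the sequence by three places. So the vectors
$(x_0(s), x_1(s), x_2(s))$ form a smooth curve of points of exact period~$4$
for~$A_{p_t}$.

\subsection{The multipliers}

Let $S$ be the map that shifts three consecutive terms of a solution
of~\eqref{Eq:EArec} by four places. It fixes our curve pointwise, and
$A_{p_t}^{\circ 4} = S^{\circ 3}$.

\begin{Proposition}[The multiplier line] \label{P:line}
  The characteristic polynomial of~$DS$ at $(0, \omega, 1)$ is
  \[ (\lambda - 1)\bigl(\lambda^2 - (1 - 2\nu)\lambda + 16\nu\bigr) \,, \qquad
     \nu = \frac{t (8 - t^3)}{1 + t^3} \,. \]
  The quadratic factor is stable for $0 < t \le 1/128$.
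\end{Proposition}

\begin{proof}
  The linearization of~\eqref{Eq:EArec} has the form
  $\sum_{j=1}^3 \dot x_{n+j}/(x_n - x_{n+j})^2 = b_n \dot x_n$ with certain
  coefficients~$b_n$. By Lemma~\ref{L:pencil}, it is solved by the periodic sequence
  $\dot x_n = r_n^2$. So the substitution $\dot x_n = r_n^2 e_n$ turns it into
  \[ \sum_{j=1}^3 w_{n,n+j} (e_{n+j} - e_n) = 0 \,, \qquad
     w_{nm} = w_{mn} = \frac{r_n^2 r_m^2}{(x_n - x_m)^2} \,. \]
  Let $J(\lambda)$ be the matrix, indexed by $\{0, 1, 2, 3\}$, with entries $-w_{nm}$
  above the diagonal, $-\lambda w_{nm}$ below it, and $D_n = \sum_{m \ne n} w_{nm}$ on
  it. The solutions with $e_{n+4} = \lambda e_n$ correspond to the kernel
  of~$J(\lambda)$. So every root of $P(\lambda) = \det J(\lambda)$ is an eigenvalue
  of~$DS$. The polynomial~$P$ has degree at most~$3$, and $P(1) = 0$. We determine
  it from its leading coefficient, $P(0)$ and~$P'(1)$.

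  Put $y_m = t x_m^2$ for $m = 1, 2, 3$. These are the three cube roots of~$t^3$,
  and so $r_1 r_2 r_3 = 1 + t^3$. For $\{m, k, l\} = \{1, 2, 3\}$ we have
  \[ w_{0m} = x_m r_m^2 \,, \qquad w_{mk} = -\tfrac13 x_l r_m^2 r_k^2 \,, \qquad
     x_l r_k^2 + x_k r_l^2 = -x_m (1 + 2y_m - 2y_m^2) \,. \]
  It follows that
  \[ D_0 = 6t \,, \qquad D_m = \tfrac23 x_m r_m^3 (2 - y_m) \,. \]
  The coefficient of~$\lambda^3$ in~$P$ is
  $-w_{01} w_{12} w_{23} w_{03} = -\frac19 (1 + t^3)^4$, and
  \[ P(0) = D_0 D_1 D_2 D_3 = \tfrac{16}{9} t (8 - t^3)(1 + t^3)^3 \,. \]

  The matrix $J(1)$ is symmetric with vanishing row sums, so all its cofactors have
  the same value~$\Theta$. Therefore $P'(1) = -\Theta \sum_{n < m} w_{nm}$. From
  $(1 + y)^3 (2 - y) = 2 + 5y + 3y^2 - y^3 - y^4$ we get
  \[ \sum_{n < m} w_{nm} = \frac12 \sum_n D_n = 3t + (5t - t^4) = t (8 - t^3) \,. \]
  To find~$\Theta$, delete row and column~$0$, and extract the factor $r_m^2/3$ from
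  row~$m$ and the factor $r_k$ from column~$k$. What remains has diagonal entries
  $2x_m (2 - y_m)$ and the entry $x_l r_k$ in position $(m, k)$. Since
  $r_m r_k = 1 - y_l + y_l^2$, its determinant is
  \[ 8(8 - t^3) + 2(1 + t^3) - 2 \sum_{l=1}^3 (2 - y_l)(1 - y_l + y_l^2)
       = 66 - 6t^3 - 2(6 - 3t^3) = 54 \,. \]
  Thus $\Theta = 2(1 + t^3)^3$.

  Write $P = -\frac19 (1 + t^3)^4 (\lambda - 1) q(\lambda)$ with $q$ monic. We have
  found $q(0) = 16\nu$ and $q(1) = 18\nu$, so $q$ is the quadratic in the statement.
  For all but finitely many~$t$ the three roots of~$P$ are distinct, and then they
  are all the eigenvalues of~$DS$. The other~$t$ follow by continuity.

  For $0 < t \le 1/128$ we have $0 < \nu < 1/16$. Then $q$ is real with
  $0 < q(0) < 1$, $q(1) > 0$ and $q(-1) = 2 + 14\nu > 0$, so it is stable.
\end{proof}

\begin{Remark} \label{R:example}
  The value $t = 1/500$ gives the polynomial $1000 Z^3 + 3Z^2 + 500$ with the cycle
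  \[ (0, \omega, 1) \longmapsto (\omega^2, 0, \omega) \longmapsto (1, \omega^2, 0)
       \longmapsto (\omega, 1, \omega^2) \longmapsto (0, \omega, 1) \,. \]
  Its multipliers are~$1$ and two conjugate numbers of absolute value
  $(16\nu)^{3/2} \approx 0.13$.
\end{Remark}

The multiplier~$1$ belongs to the direction of the curve and does no harm, by the
following standard fact.

\begin{Lemma}[Attracting curves of fixed points] \label{L:normal}
  Let $F$ be a holomorphic map from a neighborhood of $\uz^* \in \C^d$ to~$\C^d$
  that fixes each point of a smooth holomorphic curve through~$\uz^*$. Suppose that
  $d - 1$ eigenvalues of~$DF(\uz^*)$ lie in the open unit disk. Then for every
  neighborhood~$V$ of~$\uz^*$, all orbits starting sufficiently close to~$\uz^*$
  remain in~$V$ and converge to points of the curve.
\end{Lemma}

\begin{proof}
  Choose coordinates $(s, y) \in \C \times \C^{d-1}$ centered at~$\uz^*$ in which the
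  curve is $y = 0$. Then $F(s, y) = (s + F_1(s, y) y,\; F_2(s, y) y)$ with holomorphic
  matrices $F_1$ and~$F_2$, and the spectral radius of~$F_2(0, 0)$ is less than~$1$.
  In a suitable norm we have $\|F_2\| \le \vartheta < 1$ and $\|F_1\| \le C_1$ on a
  neighborhood of the origin inside~$V$. While an orbit stays in this neighborhood,
  it satisfies $\|y_n\| \le \vartheta^n \|y_0\|$ and
  $|s_{n+1} - s_n| \le C_1 \vartheta^n \|y_0\|$. If $(s_0, y_0)$ is small enough, these
  bounds keep it there forever and show that it converges.
\end{proof}

\subsection{Proof of Theorem~\ref{MT2}}

For $d = 1$ the root is found in one step, and the case $d = 2$ is
Lemma~\ref{L:deg2}. So it suffices to prove part~(2).

Let $p^*$ be the cubic factor of~$p$ with the three given roots. Put $t = 1/500$,
and let $T$ be a M\"obius transformation that maps the roots of~$p_t$ to those
of~$p^*$. The functions~$x_n(s)$ are non-constant. So for all small $s \ne 0$, the
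four points $T(x_n(s))$ are finite and are not roots of~$p$. By Lemmas
\ref{L:Moebius} and~\ref{L:pencil}, they give a smooth curve of points of period~$4$
for~$A_{p^*}$. By Proposition~\ref{P:line} and continuity, two of the three
multipliers lie in the open unit disk when $s$ is small.

Now append the other $d - 3$ roots of~$p$ as coordinates. By Lemma~\ref{L:lift}, we
obtain a smooth curve of points of period~$4$ for~$A_p$, and all the additional
multipliers are~$0$. None of the three given roots occurs in these cycles.
Lemma~\ref{L:normal}, applied to $F = A_p^{\circ 4}$ at a point with small
$s \ne 0$, provides the required open set. \qed

\end{document}
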